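\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Universality of the Mean-Field Delay Formula\\ for Load Balancing in Heavy Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dispatcher routes a Poisson stream of rate $\lambda$ to $N$ parallel queues with unit-rate exponential servers, leaving spare capacity $\Delta=N-\lambda$. We prove that the stationary mean waiting time equals its mean-field prediction plus $1/\Delta$, up to an error $O(\Delta^{-a})$ for any $a\in(0,1/2)$. The bound is uniform in $N$, in the load $\lambda/N\in[1/2,1)$, and over a broad class of schemes that includes Join-the-Shortest-Queue (JSQ) and the power-of-$d$ scheme JSQ($d$) for every $d\ge2$. The occupancy state concentrates at the mean-field fixed point if and only if $\Delta\to\infty$. For JSQ($d$) the error of the mean-field formula is $O(\log(2+\min\{d,\Delta\})/\Delta)$. In the Halfin-Whitt regime $\Delta=\beta\sqrt N$, with $d\sim\kappa\sqrt N\log N$, the stationary waiting time has the optimal order $N^{-1/2}$ exactly when $\kappa>1/(2\beta)$. The limit is then the stationary JSQ diffusion with $\beta$ reduced by $1/(2\kappa)$.
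\end{abstract}

\section{Introduction}

This paper determines the stationary delay of a broad class of load balancing schemes in all heavy-traffic regimes at once. The setting is the canonical one. Tasks arrive at rate $\lambda=\rho N$, have unit-mean exponential service times, and must be assigned on arrival to one of $N$ queues. A single centralized queue is the ideal benchmark, and the basic design question is how much a scheme with limited state information loses against it.

Two kinds of schemes have received most of the attention. Those of the first kind use an idle server whenever one exists. They include Join-the-Shortest-Queue (JSQ) and Join-the-Idle-Queue (JIQ). Eschenfeldt \& Gamarnik~\cite{EG18} found the diffusion limit of JSQ in the Halfin-Whitt regime, where the spare capacity $\Delta=N(1-\rho)$ equals $\beta\sqrt N$. Mukherjee, Borst, van Leeuwaarden \& Whiting~\cite{MBLW16} showed that JIQ and a whole family of intermediate schemes share this limit. They raised the problem of describing the stationary behavior and its deviation from the centralized queue. For schemes that give priority to idle servers, stationary limits have since been obtained by Braverman~\cite{Braverman20} and You~\cite{You26}.

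Schemes of the second kind sample a few queues and may overlook idle servers. The main example is JSQ($d$), or the supermarket model, in which a task joins the shortest of $d$ random queues. For fixed $\rho$ and $d$, Vvedenskaya \emph{et al.}~\cite{VDK96} and Mitzenmacher~\cite{Mitzenmacher01} showed that as $N\to\infty$ the mean waiting time tends to
\begin{equation}\label{eq:vdk}
\rho^{d}+\rho^{d+d^2}+\rho^{d+d^2+d^3}+\cdots.
\end{equation}
At fixed load the mean-field error is of order $1/N$ \cite{LM07,Gast17}, and numerical results of Gast \& Van Houdt~\cite{GVH17} for $d=2$ suggest that the constant grows like $1/(1-\rho)$.

When $\rho\to1$ together with $N$, stationary results are available in separate parameter windows. Ying~\cite{Ying17} treats $d=2$ with finite buffers and $1-\rho$ of order $N^{-\alpha}$ for small $\alpha$. Brightwell \emph{et al.}~\cite{BFL18} and Varma \emph{et al.}~\cite{VCM22} treat growing $d$ under conditions that tie $d$ to the load, the latter for $\alpha<1/2$. Liu \& Ying~\cite{LY20,LY22} take $d$ so large that waiting vanishes, and Hurtado-Lange \& Maguluri~\cite{HM22} let $\Delta$ tend to zero polynomially fast. For fixed $d$, a logarithmic lower bound on the delay is given in~\cite{EG16}. On finite time intervals, JSQ($d$) has the Halfin-Whitt limit of JSQ when $d\gg\sqrt N\log N$ \cite{MBLW18}, and Bhamidi \emph{et al.}~\cite{BBD22} identify the fluctuation limits for other growth rates of $d$, including the critical one. The recent preprint~\cite{Kalimulina26} also concerns JSQ($d$) in critical heavy traffic. Its full text was not available to us, and it may overlap with special cases of what follows.

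We prove a single estimate that needs no relation between $N$, $\rho$ and $d$:
\[
\text{mean waiting time}=\text{mean-field waiting time}+\frac1\Delta+O(\Delta^{-a}),\qquad 0<a<\tfrac12 .
\]
Within the same error, $1/\Delta$ is the waiting time in the centralized queue. The loss against that benchmark is therefore the mean-field term. In particular, \eqref{eq:vdk} is asymptotically exact as soon as the mean number of idle servers diverges, however slowly. This covers the Halfin-Whitt regime and all heavier loads short of the non-degenerate slowdown regime~\cite{GW19}, where $\Delta$ is constant and concentration fails. For JSQ($d$) we sharpen the error to the order $1/(N(1-\rho))$ suggested in~\cite{GVH17}, up to a factor $\log d$. We then find the exact sample size, including the constant, at which sampling can replace knowledge of the idle servers in the stationary Halfin-Whitt regime.

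Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:corr} constructs a Lyapunov function level by level and proves the general estimate. Section~\ref{sec:cov} proves the sharper bound for JSQ($d$). Section~\ref{sec:diff} treats the Halfin-Whitt regime, and Section~\ref{sec:concl} concludes.

\section{Model description}\label{sec:model}

There are $N$ first-come-first-served servers with infinite buffers and independent unit-exponential service times. Tasks arrive as a Poisson process of rate $\lambda=\rho N$. Throughout, $1/2\le\rho<1$ and $\Delta=N-\lambda$. Let $\xi_i$ be the number of tasks at server $i$, and for $k\ge0$ put
\[
Q_k=\#\{i:\xi_i\ge k\},\qquad H_k=N-Q_k,\qquad X_k=\sum_{j>k}Q_j .
\]
Thus $H_1$ counts the idle servers, $X=X_0$ all tasks, and $X_1$ the waiting tasks. We write $q_k=Q_k/N$, $x_k=X_k/N$ and $x=X/N$.

Fix $\gamma\in(0,1]$. Let $\mathcal F_\gamma$ be the set of continuous convex functions $f:[0,1]\to[0,1]$ with
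\[
f(0)=0,\qquad f(1)=1,\qquad f(s)\le s-\gamma s(1-s).
\]
The scheme $\Pi(f)$ orders the queues from longest to shortest and picks the $m$th with probability $f(m/N)-f((m-1)/N)$. An arriving task then joins a queue of length at least $k$ with probability $f(q_k)$. Convexity means that shorter queues are preferred. The inequality means that the scheme is at least as selective as using two random choices for a fraction $\gamma$ of the tasks. The function $f$ may depend on $N$ and $\lambda$.

By JSQ($d$) we mean sampling with replacement, that is, $f(s)=s^d$. Sampling without replacement corresponds to $f(s)=\prod_{i<d}(Ns-i)_+/(N-i)$, and JSQ to $f(s)=(1-N(1-s))_+$. For $d,N\ge2$ all of these lie in $\mathcal F_1$. More generally, a scheme is \emph{dominated by $f$} if its routing probabilities depend only on $(\xi_1,\dots,\xi_N)$ and, for every $k$, it picks a queue of length at least $k$ with probability at most $f(q_k)$.

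All expectations are stationary, and $W$ is the waiting time of a task. By Little's law, $\E W=\E x/\rho-1$. The mean-field fixed point and its waiting time are
\[
q^*_0=1,\qquad q^*_{k+1}=\rho f(q^*_k),\qquad W^*=\sum_{k\ge1}f(q_k^*).
\]
With $x_k^*=\sum_{j>k}q_j^*$ and $x^*=x^*_0$ we have $\E W-W^*=(\E x-x^*)/\rho$. For JSQ($d$), $W^*$ is the series~\eqref{eq:vdk}.

\begin{theorem}\label{th:main}
For $\gamma\in(0,1]$ and $a\in(0,1/2)$ there is a constant $C=C(\gamma,a)$ such that the following holds under $\Pi(f)$, for all $N$, all $\rho\in[1/2,1)$ and all $f\in\mathcal F_\gamma$.
\begin{enumerate}[{\normalfont(i)}]
\item $\E W\ge W^*$, and
\begin{equation}\label{eq:main}
\Big|\E W-W^*-\frac1\Delta\Big|\le C\Delta^{-a}.
\end{equation}
For $\Delta\le1$ the right side can be replaced by $C\log(2/\Delta)$.
\item $\E\sum_k|q_k-q_k^*|$ is at least $1/(32\Delta)$, and it is at most $C\Delta^{-a}$ if $\Delta\ge1$.
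\end{enumerate}
The upper bound on $\E W$ in \eqref{eq:main} holds for every scheme dominated by $f$.
\end{theorem}

Along any sequence of such systems, the occupancy state therefore approaches the mean-field fixed point in $L^1$ if and only if $\Delta\to\infty$. In the centralized $M/M/N$ queue the mean waiting time is $p/\Delta$, where the waiting probability $p$ lies in $[1-\Delta,1]$. It differs from $1/\Delta$ by at most $\min\{1,1/\Delta\}$, so it may replace $1/\Delta$ in~\eqref{eq:main}.

\begin{theorem}\label{th:pod}
There is an absolute constant $C$ such that under JSQ($d$), for all $N$, all $d\ge2$ and all $\rho\in[1/2,1)$,
\[
0\le \E W-\sum_{k\ge1}\rho^{d+\dots+d^k}\le \frac{C\log(2+\min\{d,\Delta\})}{\Delta}.
\]
\end{theorem}

For the last theorem, recall the JSQ diffusion with parameter $\beta$ from \cite{EG18,MBLW16}:
\begin{equation}\label{eq:sde}
\begin{split}
Y_1(t)&=Y_1(0)+\sqrt2\,\mathsf B(t)-\beta t+\int_0^t(Y_2(s)-Y_1(s))\,ds-U(t)\le0,\\
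Y_2(t)&=Y_2(0)+U(t)-\int_0^tY_2(s)\,ds .
\end{split}
\end{equation}
Here $\mathsf B$ is a standard Brownian motion, and $U$ is non-decreasing, starts at $0$, and increases only when $Y_1=0$. These equations have a pathwise unique solution~\cite{EG18}. For $\beta>0$ they have a unique stationary law $\pi_\beta$ \cite{Braverman20}.

\begin{theorem}\label{th:hw}
Consider JSQ($d$) with $\Delta=\beta\sqrt N$, $\beta>0$, and with $d=d(N)\ge2$ such that $d/(\sqrt N\log N)\to\kappa\in[0,\infty]$.
\begin{enumerate}[{\normalfont(i)}]
\item If $\kappa\le1/(2\beta)$, then $\E W=N^{-\beta\kappa+o(1)}$ and $\sqrt N\,\E W\to\infty$.
\item If $\kappa>1/(2\beta)$, then $\E W=\Theta(N^{-1/2})$, $\E\sum_{k\ge3}Q_k=o(\sqrt N)$, and the stationary law of
\[
\Big(\frac{Q_1-N}{\sqrt N}+\frac1{2\kappa},\ \frac{Q_2}{\sqrt N}\Big)
\]
converges weakly to $\pi_{\beta-1/(2\kappa)}$.
\end{enumerate}
\end{theorem}

On the diffusion scale, sampling thus acts as if $\sqrt N/(2\kappa)$ servers were removed from a JSQ system. The choice $d=\lceil\sqrt N\log N/(2\beta)\rceil$ has $W^*=O(N^{-1/2})$, so part (i) shows that the logarithm in Theorem~\ref{th:pod} cannot be dropped.

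\begin{remark}
The bound \eqref{eq:main} fails for $a>1/2$. Take $f(s)=(2s-1)_+$ and $\rho=1/2$. Then $W^*=0$ and, by flow balance, $\E Q_2=\E(Q_1-N/2)_+$. Since $X$ stochastically dominates a Poisson variable of mean $N/2$, we get $c\sqrt N\le\E(X-N/2)_+\le2\E X_1$. Hence $\E W\ge c\Delta^{-1/2}$.
\end{remark}

\begin{remark}
Dominated schemes need not be symmetric. Suppose that tasks arrive at uniformly chosen edges of a regular graph and join the shorter endpoint. If the random walk on the graph has spectral gap at least $\gamma$, this scheme is dominated by $f(s)=s-\gamma s(1-s)$.
\end{remark}

\section{Correctors and stationary bounds}\label{sec:corr}

In this section the scheme is any scheme dominated by some $f\in\mathcal F_\gamma$, unless stated otherwise. The letters $c,C$ denote positive constants that depend only on $\gamma$ and $a$, and $\cL$ is the generator of $(\xi_1,\dots,\xi_N)$.

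Since $f(s)\le s$, the drift of $\sum_ie^{t\xi_i}$ is no larger than under uniformly random routing. Taking $0<t<\log(1/\rho)$ shows that there is a unique stationary law and that it has an exponential moment. Thus $\E\cL\psi=0$ for all $\psi$ of polynomial growth. For other $\psi\ge0$ we use the standard fact that $\cL\psi\le v_1-v_2$ with $v_1,v_2\ge0$ implies $\E v_2\le\E v_1$ \cite{GZ08}.

\subsection{The mean-field recursion and the imbalance}

For $b\in[0,N]$ let $g(b)=N-\lambda f(1-b/N)$. This function is concave and non-decreasing, with $g(0)=\Delta$ and $g(N)=N$. The numbers $b_k^*=N(1-q_k^*)$ satisfy $b^*_{k+1}=g(b_k^*)$. Domination gives
\begin{equation}\label{eq:driftX}
\cL X_k\le H_{k+1}-g(H_k),\qquad k\ge0,
\end{equation}
with equality under $\Pi(f)$. The bound on $f$ yields $g(b)-b\ge(1-b/N)(\Delta+\rho\gamma b)$. As $\Delta\ge(1-\rho)b$,
\begin{equation}\label{eq:growth}
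g(b)\ge b+\gamma b(1-b/N).
\end{equation}
So $1-q_k^*$ grows by a factor at least $1+\gamma/2$ per level until it exceeds $1/2$. From then on $q_k^*$ is multiplied by at most $1-\gamma/2$ per level.

For $0<b\le N$ let $V(b)=\sum_{j\ge0}(N-g^{j}(b))$, where $g^j$ is the $j$th iterate. Then $V$ is convex and non-increasing, $V(N)=0$, and $V(\Delta)=Nx^*$. By \eqref{eq:growth}, a bounded number of iterations takes $b/4$ above $b/2$, so $V(b/4)-V(b/2)\le CN$. By convexity the slope of $V$ at $b$ is then at most $CN/b$ in absolute value. Hence
\begin{equation}\label{eq:sens}
V(b')-V(b)\le CN\log(b/b'),\qquad 0<b'\le b\le N .
\end{equation}

We also need a bound on the spread of the queue lengths. It uses a pairwise form of the exponential potential of Peres, Talwar \& Wieder~\cite{PTW15}:
\[
\Gamma_\theta=\frac1{N^2}\sum_{i,j}\cosh\theta(\xi_i-\xi_j)=\Big(\frac1N\sum_ie^{\theta\xi_i}\Big)\Big(\frac1N\sum_ie^{-\theta\xi_i}\Big).
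\]
By Jensen's inequality,
\begin{equation}\label{eq:Gamma}
\frac1N\sum_ie^{\pm\theta(\xi_i-x)}\le\Gamma_\theta .
\end{equation}

\begin{lemma}\label{lem:imb}
There are $\theta\in(0,\gamma]$ and $C_0$, depending only on $\gamma$, such that $\E(\Gamma_\theta-C_0)_+^p\le C/N$ for $p=1,2$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_\theta$. Let $F(y)=N^{-1}\sum_j\sinh\theta(y-\xi_j)$, and define $\tilde F$ in the same way with $\cosh$. Let $\langle\cdot\rangle$ denote the average over $y=\xi_1,\dots,\xi_N$. Then $\tilde F^2-F^2=\Gamma$, $\langle F\rangle=0$ and $\langle\tilde F\rangle=\Gamma$. Hence $\tilde F\le|F|+\sqrt\Gamma$ and $\langle|F|\rangle\ge\Gamma-\sqrt\Gamma$.

An arrival $(+)$ or a departure $(-)$ at a queue of length $y$ increases $\Gamma$ by at most
\[
\delta_\pm(y)=\frac2N\Big[\pm F(y)\sinh\theta+(\cosh\theta-1)\big(|F(y)|+\sqrt\Gamma\big)\Big].
\]
The function $\delta_+$ is non-decreasing, and $\delta_-(0)\ge0$. Let $\zeta$ be the smaller of two uniformly sampled queue lengths with probability $\gamma$, and a single sampled queue length otherwise. It stochastically dominates the length of the selected queue. So for non-decreasing $\psi$,
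\begin{equation}\label{eq:psi}
\cL\psi(\Gamma)\le\lambda\E_\zeta\big[\psi(\Gamma+\delta_+(\zeta))-\psi(\Gamma)\big]+N\big\langle\psi(\Gamma+\delta_-)-\psi(\Gamma)\big\rangle .
\end{equation}
The law of $\zeta$ is at most twice the empirical law of the queue lengths. Also, $\E_\zeta F(\zeta)$ equals $-\gamma/2$ times the mean absolute difference of $F$ at two independent samples, so $\E_\zeta F(\zeta)\le-\gamma\langle|F|\rangle/2$. For each sufficiently small $\theta$ it follows that
\[
\lambda\E_\zeta\delta_+(\zeta)+N\langle\delta_-\rangle\le-\rho\gamma\langle|F|\rangle\sinh\theta+6(\cosh\theta-1)\big(\langle|F|\rangle+\sqrt\Gamma\big)\le-c\Gamma+C .
\]
Fix $\theta$ so that this holds for both $\theta$ and $2\theta$. Taking $\psi(y)=y$ gives $\E\Gamma_{2\theta}\le C$. Next take $\psi(y)=(y-C_0)_+^2$. Since $\delta_\pm^2\le C\tilde F^2/N^2$ and $\langle\tilde F^2\rangle\le\Gamma_{2\theta}$, \eqref{eq:psi} gives
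\[
\cL\psi(\Gamma)\le-2(\Gamma-C_0)_+(c\Gamma-C)+C\,\Gamma_{2\theta}/N .
\]
Both bounds follow if $C_0$ is large enough.
\end{proof}

From now on $\theta$ is fixed as in Lemma~\ref{lem:imb}, and $\Gamma=\Gamma_\theta$.

\subsection{The corrector construction}

The total number of tasks has drift $H_1-\Delta$, which is negative only when few servers are idle. We modify it step by step, so that after $k$ steps its drift is negative whenever few servers have less than $k$ tasks.

Call a function $u$ of $(H_1,\dots,H_k)$ a \emph{$(k,b,\eta)$-corrector} if
\begin{enumerate}[(a)]
\item $u$ is non-decreasing and $1$-Lipschitz in each argument;
\item $H_k\ge b+\min\{u,0\}$ in every state;
\item the function $Z=X_k-u$ satisfies $\cL Z\le-\eta+2u_+$ in every state.
\end{enumerate}

\begin{proposition}\label{prop:step}
Let $u$ be a $(k,b,\eta)$-corrector with $0<b\le N$. Let $0<\eps\le1/18$ satisfy $\eps b\ge\max\{1,\eta\}$, and put
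\[
b'=(1-9\eps)g(b),\qquad \eta'=\eta-\frac1{\eps^3b}.
\]
Then there is a $(k+1,b',\eta')$-corrector $u'$ such that, with $Z'=X_{k+1}-u'$,
\begin{equation}\label{eq:stepbounds}
u'\le H_{k+1}-b',\qquad Z'\ge\max\{Z,X_k\}-(N-b').
\end{equation}
\end{proposition}

The idea is as follows. The function $Z$ has negative drift where $Z\ge X_k$. Where $Z<X_k$ we have $H_k\ge b$, so by \eqref{eq:driftX} the function $X_k$ has negative drift as long as $H_{k+1}<g(b)$. The maximum of the two therefore moves the threshold from $b$ to $g(b)$. The maximum has to be smoothed. We do this in such a way that the cost in drift decreases with $b$ and does not depend on the ratio $g(b)/b$, which may be huge.

\begin{proof}
Put $B=g(b)$ and $\ell=2\eps\sqrt{bB}$, so that $2\le2\eps b\le\ell\le2\eps B$. Let
\[
A(z)=\int_0^{z_+}\min\{t/\ell,1\}^2\,dt .
\]
The function $z-A(z)$ is non-decreasing, $1$-Lipschitz, and at most $2\ell/3$. With $z=u+\eps b$, define
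\[
u'=H_{k+1}-b'+z-A(z)-2\ell/3 .
\]
Then $u'$ satisfies (a) and $u'\le H_{k+1}-b'$. The latter gives (b) and $Z'\ge X_k-(N-b')$. Moreover
\[
Z'=Z+A(z)+(2\ell/3-\eps b)-(N-b'),
\]
which completes the proof of \eqref{eq:stepbounds}.

It remains to prove (c). If $z\le-1$, then $A(z)$ vanishes before and after any transition, so $\cL Z'=\cL Z\le-\eta$. Suppose that $z>-1$, and put
\[
w=A'(z),\qquad \nu=(\ell\sqrt w+1)/\ell^2\le1 .
\]
For $|t|\le1$ the remainder $A(z+t)-A(z)-wt$ is at most $\nu$. For $t\in[-1,0]$ it is also at most $w$.

Two kinds of transitions change $z$. Departures from queues of length at most $k$ have total rate at most $H_{k+1}$ and raise $z$ by at most one. Arrivals to queues of length less than $k$ have some total rate $\alpha$ and lower $z$ by at most one. We have $\cL X_k=H_{k+1}-\Delta-\alpha$ and $\Delta+\alpha\ge g(H_k)$. Since $\cL z=\cL X_k-\cL Z$, it follows that
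\begin{equation}\label{eq:stepdrift}
\cL Z'\le(1-w)\cL Z+(w+\nu)H_{k+1}-(w-\nu)_+\,g(H_k).
\end{equation}
We bound the three terms. If $w<1$, then $2u_+\le z_+^2/(2\eps b)=2w\eps B$. Together with $\eta\le\eps B$ this gives
\[
(1-w)\cL Z\le-\eta+3w\eps B .
\]
From $z-A(z)\ge-1$ we get $H_{k+1}\le u'+b'+1+2\ell/3\le u'_++(1-6\eps)B$. From $u>-2\eps b$ and (b) we get $H_k\ge(1-2\eps)b$, so $g(H_k)\ge(1-2\eps)B$ by concavity. Substituting in \eqref{eq:stepdrift},
\[
\cL Z'\le-\eta+2u'_+-\eps wB+2\nu B .
\]
Maximizing over $\sqrt w$ shows that
\[
2\nu B-\eps wB\le\frac{B}{\eps\ell^2}+\frac{2B}{\ell^2}=\frac1{4\eps^3b}+\frac1{2\eps^2b}\le\frac1{\eps^3b}.\qedhere
\]
\end{proof}

Once the threshold exceeds $N/2$, the states with $u>0$ and large $Z$ are very unbalanced. Lemma~\ref{lem:imb} controls them.

\begin{lemma}\label{lem:close}
Let $u$ be a $(K,b,\eta)$-corrector with $b\ge N/2$, $0<\eta\le N$ and $u\le H_K-b$. Suppose that $Z\ge X-(K-n)N$ for some $n\ge0$, and put $t=(2C_0/\theta)e^{-\theta n}$. Then
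\[
\E(Z/N-t)_+\le\frac{1+Ce^{-\theta n}}{\eta},\qquad \E(Z/N-t)_+^2\le C\Big(\frac1{\eta^2}+\frac{e^{-\theta n}}\eta\Big).
\]
\end{lemma}

\begin{proof}
On $\{u>0\}$ we have $u\le N$, $q_K<1/2$ and $Z\le X_K$, hence also $x\le K-n+x_K$. If $q_K>0$, apply \eqref{eq:Gamma} and Jensen's inequality to the queues of length at least $K$. This gives
\[
\Gamma\ge q_Ke^{\theta(K+x_K/q_K-x)}\ge e^{\theta n}q_Ke^{\theta x_K/(2q_K)}\ge e^{\theta n}\theta x_K/2 .
\]
The resulting bound on $x_K$ is trivial if $q_K=0$. Let $Y=(Z-tN)_+$. On $\{u>0\}$ we conclude that $Y\le CNe^{-\theta n}(\Gamma-C_0)_+$. By Lemma~\ref{lem:imb}, $\E[Y^pu_+]\le CN^pe^{-\theta n}$ for $p=1,2$.

The jumps of $Z$ have size at most one and total rate at most $2N$. Hence $\cL Y^2\le2Y\cL Z+2N$ and $\cL Y^3\le3Y^2\cL Z+6N(Y+1)$. Taking expectations and using (c),
\[
\eta\,\E Y\le N+CNe^{-\theta n},\qquad \eta\,\E Y^2\le2N(\E Y+1)+CN^2e^{-\theta n}.\qedhere
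\]
\end{proof}

We now iterate Proposition~\ref{prop:step}. Start from a $(k,b_k,\eta_k)$-corrector, and at level $j\ge k$ use a parameter $\eps_j\le\gamma/100$, so that $b_{j+1}=(1-9\eps_j)g(b_j)$. By \eqref{eq:growth}, $b_{j+1}\ge\min\{(1+\gamma/4)b_j,N/2\}$. Given an integer $n\ge1$, stop at the first $K$ such that $2n$ of the numbers $b_{k+1},\dots,b_K$ are at least $N/2$. Then
\begin{equation}\label{eq:iter1}
\sum_{j=k}^Kb_j^{-1/4}\le Cn\,b_k^{-1/4},\qquad \sum_{j=k+1}^K(N-b_j)\le(K-k-n)N .
\end{equation}
Since $N-b_j=V(b_j)-V(g(b_j))$, telescoping and \eqref{eq:sens} also give
\begin{equation}\label{eq:iter2}
\sum_{j=k}^K(N-b_j)\le V(b_k)+CN\sum_{j=k}^{K-1}\eps_j .
\end{equation}
The next two propositions use different initial correctors.

\begin{proposition}\label{prop:large}
There is $\Delta_0=\Delta_0(\gamma,a)\ge2$ such that for $\Delta\ge\Delta_0$,
\[
\E\Big(\sup_{k\ge0}(x_k-x_k^*)-C\Delta^{-a}\log\Delta\Big)_+^2\le C\Delta^{2a-2}.
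\]
\end{proposition}

\begin{proof}
Let $\eta_1=\Delta^{1-a}/2$, $b_1=\Delta-\eta_1$ and $u=H_1-b_1$. Then $X_1-u=X-(N-b_1)$ has drift $u-\eta_1$, so $u$ is a $(1,b_1,\eta_1)$-corrector. Iterate with
\[
\eps_j=\Delta^{-a}(\Delta/b_j)^{1/4},\qquad n=\lceil\theta^{-1}\log\Delta\rceil .
\]
For $\Delta_0$ large, induction gives $b_j\ge\Delta/2$, $\eps_j\le\gamma/100$ and $\eps_jb_j\ge\eta_1\ge1$. So every step is allowed. By \eqref{eq:iter1},
\[
\sum_j\eps_j\le C\Delta^{-a}\log\Delta,\qquad\sum_j\frac1{\eps_j^3b_j}\le C\Delta^{3a-1}\log\Delta\le\frac{\eta_1}2,
\]
where the last inequality uses $a<1/2$. The final corrector thus has $\eta\ge\Delta^{1-a}/4$.

Let $M_k=\sum_{j=k+1}^K(N-b_j)$. By \eqref{eq:stepbounds}, the final function $Z$ satisfies $Z\ge X_k-M_k$ for $0\le k<K$. Since $b_j\le b_j^*$ for all $j$, \eqref{eq:iter2} and \eqref{eq:sens} give
\[
M_k-Nx_k^*\le M_0-Nx^*\le CN\Delta^{-a}\log\Delta .
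\]
For $k\ge K$ we use $x_k\le x_{K-1}$ and $x^*_{K-1}\le C(1-\gamma/2)^{2n}\le C/\Delta$. Altogether,
\[
\sup_k(x_k-x_k^*)\le Z/N+C\Delta^{-a}\log\Delta .
\]
By \eqref{eq:iter1} we have $M_0\le(K-n)N$, so Lemma~\ref{lem:close} applies and gives the claim.
\end{proof}

\begin{proposition}\label{prop:small}
If $\Delta\le\Delta_0$, then $\E x\le x^*+1/\Delta+C\log(2+1/\Delta)$.
\end{proposition}

\begin{proof}
Let $\Lambda=C_1/\Delta$, where $C_1$ is large in terms of $\gamma$ and $\Delta_0$. Put $\mu=1+\gamma/4$ and $b=\Lambda^{12}$, and let $k$ be the least integer with $\mu^{k-1}\ge\Lambda^{16}$. Then $k\le C\log\Lambda$.

Suppose first that $N<4kb$. Let $t=\theta^{-1}\log(N\Lambda)$, so that $t\le C\log\Lambda$, and let $Y=(X-tN)_+$. By \eqref{eq:Gamma}, $H_1\le N\Gamma e^{-\theta x}$. The identity $\E\cL Y^2=0$ then gives
\[
\Delta\,\E Y\le N+\E[YH_1]\le N+CN^2e^{-\theta t}=N(1+C/\Lambda).
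\]
Hence $\E x\le t+1/\Delta+C$, as required.

Suppose now that $N\ge4kb$. Then $\rho\ge1-\gamma/8$, so for $H\le N/2$,
\[
g(H)\ge\Delta+\rho(1+\gamma/2)H\ge\Delta+\mu H .
\]
Let $w_0,\dots,w_{k-1}$ be proportional to $\mu^{-j}$ with sum one, and define
\[
u=\sum_{i=1}^k(w_0+\dots+w_{i-1})H_i-kb .
\]
This function satisfies (a). It also satisfies $H_k-kb\le u\le k(H_k-b)$, which gives (b). Since $X_j+jN=X+\sum_{i\le j}H_i$,
\[
Z=X_k-u=\sum_{j<k}w_j(X_j+jN)-kN+kb\ge X-kN .
\]
By \eqref{eq:driftX}, $\cL Z\le\sum_{j<k}w_j(H_{j+1}-g(H_j))$. If $H_k\le2kb$, then all $H_j$ in this sum are at most $N/2$, and telescoping gives $\cL Z\le-\Delta+w_{k-1}H_k\le-\Delta+\Lambda^{-3}$. Otherwise $\cL Z\le-\Delta+H_k\le-\Delta+2u$. So $u$ is a $(k,b,\Delta-\Lambda^{-3})$-corrector.

Iterate with $\eps_j=b_j^{-1/4}$ and $n=\lceil\theta^{-1}\log\Lambda\rceil$. All steps are allowed when $C_1$ is large. By \eqref{eq:iter1},
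\[
\sum_j\frac1{\eps_j^3b_j}=\sum_j\eps_j\le C\Lambda^{-3}\log\Lambda,
\]
with $C$ depending only on $\gamma$. So the final corrector has $\eta\ge\Delta-\Lambda^{-2}\ge\Delta/2$. Its function $Z$ is at least $X-M$, where $M=kN+\sum_{j=k+1}^K(N-b_j)\le(K-n)N$. Since $b\ge\Delta$, \eqref{eq:iter2} gives $M/N\le x^*+k+C$. By Lemma~\ref{lem:close},
\[
\E x\le x^*+k+C+\frac{1+C/\Lambda}{\Delta-\Lambda^{-2}}\le x^*+\frac1\Delta+C\log\Lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
As $a\in(0,1/2)$ is arbitrary, powers of $\log\Delta$ can be absorbed into $\Delta^{-a}$ for large $\Delta$. Since $1/(\rho\Delta)-1/\Delta\le2/N$, it suffices to prove (i) for $\E x-x^*$. The upper bound, for all dominated schemes, follows from Propositions~\ref{prop:large} and~\ref{prop:small}.

Now consider $\Pi(f)$. From $\E\cL X_k=0$ and Jensen's inequality we get the well-known relation
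\begin{equation}\label{eq:balance}
\E q_{k+1}=\rho\,\E f(q_k)\ge\rho f(\E q_k).
\end{equation}
Hence $\E q_k\ge q_k^*$ for all $k$. This gives $\E W\ge W^*$, and it proves the lower bound in \eqref{eq:main} for $\Delta\ge1$.

Balance between the sets $\{X\le m\}$ and $\{X>m\}$ gives $\Pp(X=m+1)\ge\rho\,\Pp(X=m)$. Therefore
\begin{equation}\label{eq:geom}
\E(X-m)_+\ge\frac{\rho}{1-\rho}\,\Pp(X\ge m),\qquad \Pp(X=m)\le1-\rho .
\end{equation}
Let $\Delta<1$, and let $K\ge0$ be the largest index with $1-q_K^*\le\Delta/2$. By geometric growth,
\[
\E(K-x)_+\le\sum_{k\le K}(1-q_k^*)\le C\Delta,
\]
and so $\Pp(x<K-1)\le C\Delta$. Using \eqref{eq:geom} with $m=(K-1)_+N$, we obtain $\E x\ge K+1/\Delta-C$. On the other hand, \eqref{eq:sens} gives $x^*\le K+V(b^*_{K+1})/N\le K+C\log(2/\Delta)$. This completes (i).

For (ii), \eqref{eq:geom} shows that $|X-Nx^*|\le N/(8\Delta)$ has probability at most $1/4+1-\rho\le3/4$. Hence $\E\sum_k|q_k-q_k^*|\ge\E|x-x^*|\ge1/(32\Delta)$.

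For the upper bound, $\E q_k\ge q_k^*$ implies
\begin{equation}\label{eq:l1}
\E|q_k-q_k^*|\le2\min\{q_k^*,1-q_k^*\}+(\E q_k-q_k^*).
\end{equation}
Summing over $k$ settles the case $1\le\Delta\le\Delta_0$. Let $\Delta\ge\Delta_0$. By geometric decay and (i), the levels at which the minimum in \eqref{eq:l1} is at most $1/\Delta$ contribute at most $C\Delta^{-a}$ in total. There are at most $C\log\Delta$ other levels. For these we use $q_k=x_{k-1}-x_k$ and Proposition~\ref{prop:large}, which gives
\[
\E|x_k-x_k^*|\le2\E(x_k-x_k^*)_+\le C\Delta^{-a}\log\Delta .\qedhere
\]
\end{proof}

\subsection{Discussion}

The couplings in \cite{MBLW16,MBLW18} compare two schemes by counting the tasks that they treat differently on a finite time interval. They are effective when the two schemes nearly agree, which is not the case for JSQ(2) and JSQ. The perturbation arguments in \cite{Gast17,Ying17} rely on the rate at which the mean-field equations relax, and this rate vanishes as $\rho\to1$.

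Our argument uses the comparison principle for the tail sums $X_k$, which also underlies majorization couplings. The function $Z$ is a smoothed version of $\max_k(X_k-M_k)$, and Lemma~\ref{lem:close} applies to it the quadratic drift argument familiar from heavy-traffic analysis~\cite{ES12}. There can be of order $\log N$ levels. A fixed smoothing cost per level would therefore force $\Delta$ to grow with $N$. The costs in Proposition~\ref{prop:step} are summable, and this is why the condition $\Delta\to\infty$ suffices.

\section{Covariance bounds for JSQ($d$)}\label{sec:cov}

In this section $f(s)=s^d$ with $d\ge2$, and all constants are absolute. By \eqref{eq:balance}, the mean-field error is generated by the Jensen gaps $\E f(q_k)-f(\E q_k)$. We control them through the covariances
\[
R_{kl}=\Cov(q_k,q_l),\qquad D_{kl}=\rho\Cov(f(q_k),q_l).
\]
Write $m_k=\E q_k$.

The coordinate $Q_k$ increases at rate $\lambda(f(q_{k-1})-f(q_k))$ and decreases at rate $Q_k-Q_{k+1}$. For fixed $Q_k$, the first rate is non-decreasing in the other coordinates and the second is non-increasing. So the semigroup $P_t$ of $(Q_k)_{k\ge1}$ preserves functions that are non-decreasing in the component-wise order. For bounded $F$ and $G$,
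\[
\Cov(F,G)=\int_0^\infty\E\sum_{Q'}r(Q,Q')\big(P_tF(Q')-P_tF(Q)\big)\big(P_tG(Q')-P_tG(Q)\big)\,dt,
\]
where $r$ denotes the transition rates. Every transition connects comparable states, so non-decreasing functions are non-negatively correlated. This is Harris's correlation inequality~\cite{Harris77}. Since $f(s)$ and $ds-f(s)$ are non-decreasing,
\begin{equation}\label{eq:assoc}
0\le D_{kl}\le dR_{kl}.
\end{equation}

Let $\Phi(k,l)$ be symmetric and of at most linear growth, with $\Phi(0,l)=0$. Multiply the identity $\E\cL[(q_k-m_k)(q_l-m_l)]=0$ by $\Phi(k,l)$ and sum over $k,l\ge1$. The mean rate at which $Q_k$ jumps is $2N(m_k-m_{k+1})$. Summation by parts therefore gives
\begin{equation}\label{eq:pair}
\begin{split}
\sum_{k,l\ge1}\Big[D_{kl}\big(\Phi(k+1,l)-\Phi(k,l)\big)&+R_{kl}\big(\Phi(k-1,l)-\Phi(k,l)\big)\Big]\\
&=-\frac1N\sum_{k\ge1}\Phi(k,k)(m_k-m_{k+1}).
\end{split}
\end{equation}
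All sums converge absolutely, because $m_k$ decays geometrically.

\begin{proposition}\label{prop:sum}
For all $N$, $d$ and $\rho$, we have $\sum_{k\ge1}d^{1-k}(R_{kk}+D_{kk})\le6/N$.
\end{proposition}

\begin{proof}
Take $\Phi(k,l)=1-d^{-k}t_{l-k}$ for $1\le k\le l$, where $(t_j)_{j\ge0}$ is non-decreasing and $0\le t_j\le1$ for $j\ge1$. Let $k<l$ and $j=l-k$. By \eqref{eq:assoc}, the $(k,l)$ term of \eqref{eq:pair} is at most
\[
R_{kl}d^{-k}\big[(dt_j-t_{j-1})+(t_j-dt_{j+1})\big].
\]
For $k=1$ this uses $\Phi(0,l)=0\le1-t_l$. The $(l,k)$ term is at most $R_{kl}d^{-k}(t_j-t_{j-1})$. The two terms together are non-positive if
\begin{equation}\label{eq:t}
2(t_j-t_{j-1})\le d(t_{j+1}-t_j).
\end{equation}

For $d\ge4$, take $t_0=-d/4$ and $t_j=1-2^{1-j}$ for $j\ge1$. Then \eqref{eq:t} holds, and the $(k,k)$ term is at most $-d^{1-k}(R_{kk}+D_{kk})/4$. Since $\Phi(k,k)\le5/4$, the sum in the proposition is at most $5/N$.

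For $d\in\{2,3\}$, take $t_j\equiv1$. The $(k,k)$ term is then $-d^{1-k}(1-1/d)R_{kk}$, and $\Phi(k,k)\le1$. By \eqref{eq:assoc}, the sum is at most $d(d+1)/((d-1)N)=6/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pod}]
The lower bound is part of Theorem~\ref{th:main}. That theorem also gives the upper bound for bounded $\Delta$, so we may assume that $\Delta$ exceeds a large absolute constant. Put
\[
e_k=m_k-q_k^*\ge0,\qquad J_k=\E f(q_k)-f(m_k).
\]
Then $J_k$ is the mean of $\phi_k(q_k)$, where $\phi_k(s)=f(s)-f(m_k)-f'(m_k)(s-m_k)$. By \eqref{eq:balance},
\begin{equation}\label{eq:erec}
e_1=0,\qquad e_{k+1}\le f'(m_k)e_k+J_k .
\end{equation}
We must bound $\sum_ke_k$. Let $K\ge1$ be the largest index with $q_K^*\ge1/32$, so that $x_K^*\le1/16$. Theorem~\ref{th:main} and Proposition~\ref{prop:large}, with $a=1/4$, give
\begin{equation}\label{eq:toptail}
\E x_K\le1/8,\qquad \E[x_K^2;\,x_K>1/4]\le C\Delta^{-3/2}.
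\end{equation}

\emph{Levels up to $K$.} By convexity,
\[
\phi_k(s)\le(f'(s)-f'(m_k))(s-m_k)\le\frac d{m_k}(f(s)-f(m_k))(s-m_k).
\]
So $J_k\le64\,dD_{kk}$ for $k\le K$. Since $f'\le d$, \eqref{eq:erec} and Proposition~\ref{prop:sum} give $e_k\le Cd^{k-1}/N$ for $k\le K$. Moreover,
\[
1-q_K^*\ge c\log(1/q_K^*)\ge c(1-\rho)d^{K-1},
\]
that is, $d^{K-1}/N\le C(1-q_K^*)/\Delta$. Let $h=1-m_K$. As $\Delta$ is large, $h\ge(1-q_K^*)/2$. Using Proposition~\ref{prop:sum} once more,
\begin{equation}\label{eq:low}
\sum_{k\le K}e_k+R_{KK}+D_{KK}\le\frac{Ch}\Delta .
\end{equation}

\emph{Level $K+1$.} Convexity gives $f'(m_K)\le1/h$, so $e_{K+1}\le C/\Delta+J_K$. Let $L=\log\min\{d,\Delta\}$. If $dh\le4L$, then $J_K\le64\,dD_{KK}\le CL/\Delta$.

Suppose that $dh>4L$. For $s>1-h/2$,
\[
\phi_K(s)\le f(s)-f(m_K)\le\frac2h(f(s)-f(m_K))(s-m_K).
\]
The right side is non-negative for all $s$, and at $s=q_K$ its mean is at most $C/\Delta$ by \eqref{eq:low}. If $d>\Delta$, then $f\le e^{-dh/2}\le\Delta^{-2}$ on $[0,1-h/2]$, so $J_K=\E[f(q_K)-f(m_K)]\le C/\Delta$. If $d\le\Delta$, then $f''\le4d^2e^{-dh/2}\le4$ on $[0,1-h/2]$, so $J_K=\E\phi_K(q_K)\le2R_{KK}+C/\Delta$. In all cases $e_{K+1}\le CL/\Delta$.

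\emph{Higher levels.} Taking $\Phi(k,l)=(\min\{k,l\}-K)_+$ in \eqref{eq:pair} gives
\begin{equation}\label{eq:topid}
\sum_{k>K}R_{kk}+\sum_{K<k<l}(R_{kl}-D_{kl})=\rho\Cov(f(q_K),x_K)+\frac{\E x_K}N .
\end{equation}
Let $\bar f(s)=(f(s)-f(1/4))_+$. Since $f'(1/4)\le1/2$, the function $s/2+\bar f(s)-f(s)$ is non-decreasing. The correlation inequality then gives $D_{kl}\le R_{kl}/2+\E[\bar f(q_k)q_l]$. Also $\sum_{k>K}\bar f(q_k)\le x_K\mathbf 1\{x_K>1/4\}$. By \eqref{eq:toptail}, the left side of \eqref{eq:topid} is therefore at least $\Var(x_K)/4-C/\Delta$.

Every chord of $f$ with an endpoint at $m_K$ has slope at most $1/h$. Hence
\[
\Var f(q_K)\le\E(f(q_K)-f(m_K))^2\le h^{-1}\Cov(f(q_K),q_K)\le C/\Delta .
\]
Applying the Cauchy-Schwarz inequality to the right side of \eqref{eq:topid}, we conclude that
\[
\sum_{k>K}R_{kk}\le\Var(x_K)\le C/\Delta .
\]
For $k>K$ we have $m_k\le1/8$, so $f'(m_k)\le1/2$. As $f''$ is non-decreasing, the ratio $\phi_k(s)/(s-m_k)^2$ is largest at $s=1$, where it is at most $2$. Thus $J_k\le2R_{kk}$. Summing \eqref{eq:erec} over $k>K$ gives
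\[
\sum_{k>K}e_k\le2e_{K+1}+4\sum_{k>K}R_{kk}\le CL/\Delta .
\]
Together with \eqref{eq:low} this proves the theorem.
\end{proof}

\section{Convergence on diffusion scale}\label{sec:diff}

The stationary bounds above supply the tightness needed in the Halfin-Whitt regime. A shifted reflecting barrier for $d$ of order $\sqrt N\log N$ appears in the transient analysis of~\cite{BBD22}, and the transient limit for $\kappa=\infty$ is due to~\cite{MBLW18}. We include the short argument that identifies the limit.

\begin{proof}[Proof of Theorem~\ref{th:hw}]
For finite $\kappa$ we have $\rho^d=N^{-\beta\kappa+o(1)}$. Also $\rho^d\le W^*\le C\log N$, and $W^*\sim\rho^d$ if $\kappa>0$. Theorem~\ref{th:pod} now gives $\E W=N^{-\beta\kappa+o(1)}$ for $\kappa\le1/(2\beta)$. This proves (i), except for the divergence of $\sqrt N\,\E W$ at $\kappa=1/(2\beta)$.

From now on $\kappa\ge1/(2\beta)$. Then $x_1^*\to0$, so \eqref{eq:toptail} holds with $K=1$ for large $N$. By \eqref{eq:balance},
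\begin{equation}\label{eq:x2}
\E x_2\le\E\sum_{k\ge2}q_k^d\le4^{1-d}\E x_1+\E[x_1;\,x_1>1/4]=o(N^{-1/2}).
\end{equation}
If $\kappa>1/(2\beta)$, choose $\tau<1$ with $\tau\beta\kappa>1/2$. Splitting according to whether $q_1\le1-\tau(1-\rho)$, and using Proposition~\ref{prop:sum}, we find
\[
\E q_2\le\E f(q_1)\le e^{-d\tau(1-\rho)}+\frac{\Cov(f(q_1),q_1)}{(1-\tau)(1-\rho)}=O(N^{-1/2}).
\]
With \eqref{eq:x2} this gives $\E W=O(N^{-1/2})$. The matching lower bound holds because $X_1\ge(X-N)_+$ and $X$ stochastically dominates a Poisson variable of mean $\lambda$.

Now take any subsequence along which $\E Q_2=O(\sqrt N)$, and put $b=1/(2\kappa)$. Consider the stationary processes $\hat Q_1=(Q_1-N)/\sqrt N$ and $\hat Q_2=Q_2/\sqrt N$. Their one-dimensional laws are tight, since $\E\hat Q_1=-\beta$. Let $\sqrt N\,U^N(t)$ be the number of tasks sent to busy servers in $(0,t]$. By \eqref{eq:balance}, $\E U^N(t)=t\,\E\hat Q_2$ is bounded in $N$. We have
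\begin{align*}
\hat Q_1(t)&=\hat Q_1(0)+M^N(t)-\beta t+\int_0^t(\hat Q_2-\hat Q_1)\,ds-U^N(t),\\
\hat Q_2(t)&=\hat Q_2(0)+U^N(t)-\int_0^t\hat Q_2\,ds+o(1).
\end{align*}
The $o(1)$ term vanishes in probability, uniformly on compact intervals. It consists of a martingale with variance $O(N^{-1/2})$ and of terms whose mean total variation is of order $\E Q_3/\sqrt N$, which is small by \eqref{eq:x2}. The martingale $M^N$ has jumps of size $N^{-1/2}$, and its predictable quadratic variation tends to $2t$. So $M^N$ converges to $\sqrt2\,\mathsf B$, with $\mathsf B$ independent of the limiting initial state. By Gronwall's inequality, $\hat Q_1$ and $\hat Q_2$ are stochastically bounded on compact intervals. It follows that $G^N=\hat Q_1+U^N$ is tight, with continuous limit points.

Fix $\eps>0$. While $\hat Q_1\le-b-\eps$, tasks are sent to busy servers at rate $\lambda q_1^d=o(\sqrt N)$. The increase of $U^N$ at such times therefore vanishes.

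If $b>0$, then while $\hat Q_1\ge-b+\eps$ that rate is at least $N^{1/2+\kappa\eps-o(1)}$. Since $\E U^N(t)$ is bounded, the expected time spent in this region vanishes. Now $U^N$ is non-decreasing and $G^N$ is asymptotically continuous. So, with high probability, any visit of $\hat Q_1$ above $-b+2\eps$ is preceded by a stay of non-vanishing length above $-b+\eps$. By stationarity, $\sup_{[0,T]}\hat Q_1\le-b+2\eps$ with probability tending to one, for every $T$. For $b=0$ this bound is trivial.

The last bound gives $U^N(t)\ge\sup_{s\le t}(G^N(s)+b)_+-2\eps$. Looking at the last time before $t$ at which $\hat Q_1>-b-\eps$ gives the reverse inequality, with error $\eps+o(1)$. Hence
\[
U^N(t)-\sup_{s\le t}(G^N(s)+b)_+\to0
\]
in probability, uniformly on compact intervals. So $(\hat Q_1+b,\hat Q_2)$ is tight, and each limit point $(Y_1,Y_2)$ is a stationary solution of \eqref{eq:sde} with $\beta$ replaced by $\beta-b$.

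If $\kappa>1/(2\beta)$, then $\beta-b>0$, and uniqueness of $\pi_{\beta-b}$ proves (ii). If $\kappa=1/(2\beta)$, then $b=\beta$. Fatou's lemma gives $\E(b-Y_1)\le\beta$, and $Y_1\le0$, so $Y_1\equiv0$. This is impossible, because $Y_1$ has quadratic variation $2t$. So no subsequence has $\E Q_2=O(\sqrt N)$, and $\sqrt N\,\E W\to\infty$.
\end{proof}

\section{Conclusion}\label{sec:concl}

For every scheme in a broad class, the stationary waiting time is that of the centralized queue plus the mean-field waiting time, with an error that depends on the system only through its spare capacity. The mean-field description of the occupancy state is valid exactly when the spare capacity diverges. In the Halfin-Whitt regime, sampling $d\sim\kappa\sqrt N\log N$ queues achieves the optimal order of delay exactly when $\kappa>1/(2\beta)$, and it reproduces the stationary limit of JSQ only when $\kappa=\infty$.

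Two questions are not addressed here. For bounded spare capacity, Theorem~\ref{th:main} locates the mean delay up to an additive term, but it does not identify a limit law. The proofs also use exponential service times throughout, and it would be interesting to know for which other service distributions a bound of this uniformity holds.

\begin{thebibliography}{99}\small

\bibitem{BBD22} S. Bhamidi, A. Budhiraja and M. Dewaskar (2022). Near equilibrium fluctuations for supermarket models with growing choices. \emph{Ann. Appl. Probab.} 32.

\bibitem{Braverman20} A. Braverman (2020). Steady-state analysis of the join-the-shortest-queue model in the Halfin-Whitt regime. \emph{Math. Oper. Res.} 45.

\bibitem{BFL18} G. Brightwell, M. Fairthorne and M.J. Luczak (2018). The supermarket model with bounded queue lengths in equilibrium. \emph{J. Stat. Phys.} 173.

\bibitem{ES12} A. Eryilmaz and R. Srikant (2012). Asymptotically tight steady-state queue length bounds implied by drift conditions. \emph{Queueing Syst.} 72.

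\bibitem{EG16} P. Eschenfeldt and D. Gamarnik (2016). Supermarket queueing system in the heavy traffic regime. Short queue dynamics. Preprint.

\bibitem{EG18} P. Eschenfeldt and D. Gamarnik (2018). Join the shortest queue with many servers. The heavy-traffic asymptotics. \emph{Math. Oper. Res.} 43.

\bibitem{Gast17} N. Gast (2017). Expected values estimated via mean-field approximation are $1/N$-accurate. \emph{Proc. ACM Meas. Anal. Comput. Syst.} 1.

\bibitem{GVH17} N. Gast and B. Van Houdt (2017). A refined mean field approximation. \emph{Proc. ACM Meas. Anal. Comput. Syst.} 1.

\bibitem{GZ08} P.W. Glynn and A. Zeevi (2008). Bounding stationary expectations of Markov processes. In \emph{Markov Processes and Related Topics}, IMS Collections 4.

\bibitem{GW19} V. Gupta and N. Walton (2019). Load balancing in the nondegenerate slowdown regime. \emph{Oper. Res.} 67.

\bibitem{Harris77} T.E. Harris (1977). A correlation inequality for Markov processes in partially ordered state spaces. \emph{Ann. Probab.} 5.

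\bibitem{HM22} D. Hurtado-Lange and S.T. Maguluri (2022). A load balancing system in the many-server heavy-traffic asymptotics. \emph{Queueing Syst.} 101.

\bibitem{Kalimulina26} E.Yu. Kalimulina (2026). Critical heavy traffic and diffusion limits for shortest-of-$d$ dynamic routing. arXiv:2611.22569.

\bibitem{LY20} X. Liu and L. Ying (2020). Steady-state analysis of load-balancing algorithms in the sub-Halfin-Whitt regime. \emph{J. Appl. Probab.} 57.

\bibitem{LY22} X. Liu and L. Ying (2022). Universal scaling of distributed queues under load balancing in the super-Halfin-Whitt regime. \emph{IEEE/ACM Trans. Netw.} 30.

\bibitem{LM07} M.J. Luczak and C. McDiarmid (2007). Asymptotic distributions and chaos for the supermarket model. \emph{Electron. J. Probab.} 12.

\bibitem{Mitzenmacher01} M. Mitzenmacher (2001). The power of two choices in randomized load balancing. \emph{IEEE Trans. Parallel Distrib. Syst.} 12.

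\bibitem{MBLW16} D. Mukherjee, S.C. Borst, J.S.H. van Leeuwaarden and P.A. Whiting (2016). Universality of load balancing schemes on the diffusion scale. \emph{J. Appl. Probab.} 53.

\bibitem{MBLW18} D. Mukherjee, S.C. Borst, J.S.H. van Leeuwaarden and P.A. Whiting (2018). Universality of power-of-$d$ load balancing in many-server systems. \emph{Stoch. Syst.} 8.

\bibitem{PTW15} Y. Peres, K. Talwar and U. Wieder (2015). Graphical balanced allocations and the $(1+\beta)$-choice process. \emph{Random Structures Algorithms} 47.

\bibitem{VCM22} S.M. Varma, F. Castro and S.T. Maguluri (2022). Power-of-$d$ choices load balancing in the sub-Halfin-Whitt regime. Preprint.

\bibitem{VDK96} N.D. Vvedenskaya, R.L. Dobrushin and F.I. Karpelevich (1996). Queueing system with selection of the shortest of two queues: an asymptotic approach. \emph{Probl. Inf. Transm.} 32.

\bibitem{Ying17} L. Ying (2017). Stein's method for mean field approximations in light and heavy traffic regimes. \emph{Proc. ACM Meas. Anal. Comput. Syst.} 1.

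\bibitem{You26} W. You (2026). Routing information and stationary limits in many-server load balancing. arXiv:2611.19766.

\end{thebibliography}

\end{document}
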